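\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Speed of equidistribution of periodic points\\ for modular correspondences}
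\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a modular correspondence on $X=\Gamma\backslash G/K$. We bound the discrepancy of its isolated fixed points by an explicit power of its normalized norm on functions of mean zero. The bound holds on all of $X$, cusps included. The exponent is read off the root system and is optimal for every compact pair $(G,K)$. It follows that the isolated periodic points of any exterior correspondence equidistribute exponentially fast, with an asymptotic formula for their total number.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37A44, 11F32, 22E40

\section{Introduction}

Let $G$ be a connected semi-simple Lie group, $K$ a connected compact subgroup and $\Gamma$ a torsion-free lattice. Put $\widehat X:=\Gamma\backslash G$ and $X:=\widehat X/K$. We normalize the Haar measure of $G$ so that $\widehat X$ has volume 1, and call $\lambda$ the induced probability measure on $X$.

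A {\it modular correspondence} $T$ is given by a finite sum $\mathcal T$ of double cosets $\Gamma g\Gamma$, with $g$ in the commensurator of $\Gamma$. Write $\mathcal T=\Gamma g_1+\cdots+\Gamma g_d$. The integer $d$ is the {\it degree} of $T$. The maps $x\mapsto g_ix$ induce the branches of $T$ on $X$ and those of its {\it lift} $\widehat T$ on $\widehat X$. Let $P$ be the family of {\it isolated fixed points} of $T$, with multiplicities. It is indexed by the $\Gamma$-orbits of the pairs $(g,x)$, where $g\in\mathcal T$ and $x$ is an isolated fixed point of $g$ in $G/K$. The lift acts on functions by $\widehat T\varphi(x):=\sum\varphi(g_ix)$. Define
$$\eps(T):=\text{the norm of } d^{-1}\widehat T \text{ on } L^2_0(\widehat X),$$
where $L^2_0$ is the space of functions of mean zero. A sequence $\widehat T_n$ of degrees $d_n$ is {\it equidistributed} if $d_n^{-1}\widehat T_n\varphi\to\int\varphi$ pointwise for every continuous $\varphi$ with compact support.

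Dinh \cite{Dinh} proved that, for such a sequence, the measures $d_n^{-1}\sum_{a\in P_n}\delta_a$ converge to a constant multiple of $\lambda$. He remarked that his method can give a speed of convergence, but did not state one. Tayou--Tholozan \cite{TT} obtained a general equidistribution theorem for intersections with locally homogeneous subspaces, also without error term. Both proofs work on relatively compact sets, so they do not give the size of $P_n$ when $X$ has cusps. We address the speed and the cusps together.

If $\rk K<\rk G$, no element of $G$ has an isolated fixed point. So we assume that $\rk K=\rk G$. Dividing $G$ by the kernel of its action on $G/K$ changes neither $X$ nor $T$ and does not increase $\eps(T)$. So we also assume that $G\not=\{1\}$ acts faithfully; its centre is then trivial. Fix a maximal torus $\T$ of $K$. Let $R\supset R_K$ be the root systems of $G$ and $K$, let $W$ and $W_K$ be their Weyl groups, and put $R_X:=R\setminus R_K$. For $\alpha\in R$, let $N_\alpha$ be the number of positive roots which are not orthogonal to $\alpha$. Define
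$$s:={|W|\over|W_K|},\qquad N:=\max_{\alpha\in R_X}N_\alpha,\qquad \kappa:={3\over N+2}\cdot$$
The number $s$ is the Euler characteristic of the compact dual of $G/K$. For $G$ simple we have
$$\begin{array}{c|cccccccc}
R & A_n & B_n,\,C_n\ (n\geq 2) & D_n & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
N & 2n-1 & 4n-5 & 4n-7 & 21 & 33 & 57 & 15 & 5
\end{array}$$
except that $N=2n-1$ when $(R,R_K)=(B_n,D_n)$. Thus $\kappa=1$ for a product of hyperbolic planes, $\kappa=3/(m+1)$ for a real or complex hyperbolic space of even real dimension $m$, and $\kappa=3/(4n-3)$ for the Siegel space of genus $n\geq2$.

To treat non-compact $X$ we use the following hypothesis.

\medskip
\noindent
(H) {\it Either $\Gamma$ is cocompact, or $G$ has no compact factor and $\Gamma$ is irreducible and arithmetic.}

\medskip
\noindent
Little is lost by asking for arithmeticity: a non-arithmetic irreducible lattice has finite index in its commensurator \cite{Margulis}, and then no sequence is equidistributed. For a function $f$ on $X$, let $\|f\|_{C^k}$ be the supremum of the left-invariant derivatives of order $\leq k$ of its lift to $G$. Our main result is the following.

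\begin{theorem}\label{th_main}
Assume {\rm (H)}. There are constants $C,k,p$, depending only on $G,K,\Gamma$, such that for every modular correspondence $T$ with $\eps(T)\leq\eps$, $0<\eps\leq1$, the family $P$ is finite and
\begin{equation}\label{eq_main}
\Big|{1\over d}\sum_{a\in P}f(a)-s\int_Xf\,d\lambda\Big|\leq C\,\|f\|_{C^k}\,\eps^\kappa\,(1+|\log\eps|)^p
\end{equation}
for every $f$ with $\|f\|_{C^k}<\infty$. Moreover, for any equidistributed sequence $\widehat T_n$, we have $d_n^{-1}\sum_{a\in P_n}f(a)\to s\int f\,d\lambda$ for every bounded continuous $f$. In particular, $|P_n|/d_n\to s$.
\end{theorem}

Without (H), the estimate \eqref{eq_main} still holds for $f$ supported in a fixed compact set. The exponent $\kappa$ cannot be increased in this statement, whatever the type $(R,R_K)$.

\begin{theorem}\label{th_sharp}
Let $(G,K)$ be any pair as above with $G$ compact, and let $\Gamma$ be trivial. There are a smooth function $f$, a constant $c>0$ and correspondences $T_n$ such that $\eps(T_n)\to0$ and
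$$\Big|{1\over d_n}\sum_{a\in P_n}f(a)-s\int_Xf\,d\lambda\Big|\geq c\,\eps(T_n)^\kappa.$$
\end{theorem}

We do not claim that the logarithm in \eqref{eq_main} is needed. For a given quotient of non-compact type, we prove optimality only when $\kappa=1$; see Remark \ref{rk_one}.

Suppose now that $G$ has no compact factor, $K$ is maximal compact and $\Gamma$ is irreducible. The correspondence given by $\Gamma g\Gamma$ is {\it exterior} if $g$ and $\Gamma$ generate a dense subgroup of $G$. Its iterates are then equidistributed, by Clozel--Otal \cite{ClozelOtal}. The next statement needs no congruence or spectral assumption.

\begin{corollary}\label{cor_ext}
Let $T$ be an exterior correspondence of degree $d$, and let $P_n$ be the family of isolated fixed points of $T^n$. The spectral radius $\varrho$ of $d^{-1}\widehat T$ on $L^2_0(\widehat X)$ is smaller than $1$, and for every $\theta>\varrho^\kappa$
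$${1\over d^n}\sum_{a\in P_n}f(a)=s\int_Xf\,d\lambda+O(\theta^n\|f\|_{C^k}).$$
In particular, $|P_n|=s\,d^n+O(\theta^nd^n)$.
\end{corollary}

Section \ref{s_fourier} contains the key estimate, and Theorem \ref{th_main} is proved in Section \ref{s_proof}. Corollary \ref{cor_ext} and Theorem \ref{th_sharp} are proved in Sections \ref{s_ext} and \ref{s_compact}. For congruence lattices, bounds on $\eps(T)$ are given by Clozel--Oh--Ullmo \cite{COU}. Exponential equidistribution of Hecke orbits on the modular curve is studied in \cite{HMR}. Counting Hecke returns spectrally is a known idea, see e.g. Marshall \cite{Marshall}. Our boxes are modelled on the second dyadic decomposition of Seeger--Sogge--Stein \cite{SSS}, and the cusp estimate adapts the non-divergence argument of Margulis and Dani, see \cite{KM}.

\section{A Fourier estimate}\label{s_fourier}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $G,K,\Gamma$ and on some fixed compact sets. Put $l:=\dim G$. Write $\fg=\ft\oplus\bigoplus_{\beta>0}\fg_\beta$, where $\fg_\beta=\fg_{-\beta}$ is a real plane, and fix an $\Ad K$-invariant Euclidean norm on $\fg$. We view roots both as characters of $\T$ and as linear forms on $\ft$. Let $H_\beta\in\ft$ span the coroot line of $\beta$.

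Call $t\in\T$ {\it non-degenerate} if $\beta(t)\not=1$ for all $\beta\in R_X$. By \cite[Lemma 2.1]{Dinh}, $xK$ is an isolated fixed point of $g$ if and only if $x^{-1}gx$ lies in $K$ and is conjugate in $K$ to a non-degenerate element. In this case, the identity component of the centralizer of $g$ is compact, contains a conjugate of $\T$, and fixes every isolated fixed point of $g$. So $g$ has at most $|W|$ of them.

Let $\phi$ be a continuous function with compact support on $G/K$, and $\psi$ a bounded function on $\T$. Let $\overline\psi$ be the class function on $K$ which extends the $W_K$-average of $\psi$. Define
$$F_{\phi,\psi}(g):=\sum\phi(xK)\,\overline\psi(x^{-1}gx),\qquad F_\phi:=F_{\phi,1},$$
where the sum is over the isolated fixed points $xK$ of $g$. The function $F_\phi$ is bounded, has compact support, and is continuous at the regular elements of $G$. If $\phi,\psi$ are smooth and the support of $\psi$ consists of non-degenerate elements, $F_{\phi,\psi}$ is smooth. The map $G\times_KK\to G$, $(x,y)\mapsto xyx^{-1}$, has Jacobian $|\det(1-\Ad y)_{\fg/\fk}|$. So, by Weyl's integration formula for $K$, the measure $F_{\phi,\psi}\,dg$ is the image of
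\begin{equation}\label{eq_weyl}
|W_K|^{-1}\phi(x)\psi(t)\prod_{\beta>0}|1-\beta(t)|^2\,dx\,dt
\end{equation}
under $(x,t)\mapsto xtx^{-1}$. The product has integral $|W|$ over $\T$. Hence $\int F_\phi=s\int\phi$.

For $u,v\in L^2(G)$, put $(u\star v)(g):=\int u(gy)v(y)dy$. We write $\|F\|_*\leq M$ if $F$ is a sum or an integral $\int u_\omega\star v_\omega\,d\omega$ with $\int\|u_\omega\|_2\|v_\omega\|_2\,d\omega\leq M$, all the supports being in a fixed compact set. This is a local form of the norm of Eymard's Fourier algebra \cite{Eymard}. Such a bound is preserved by bounded left and right translations, after enlarging the compact set. It is multiplicative under tensor products. For $a\in G$, define
$$\nu_a:={1\over d}\sum_{g\in\mathcal T}\delta_{a^{-1}ga},\qquad m(a):=|\Gamma\cap a\Omega a^{-1}|,$$
where $\Omega\subset G$ is a fixed, large enough, compact set. Both depend only on $\Gamma a$.

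\begin{lemma}\label{l_count}
We have $|\nu_a(F)-\int F|\leq\eps(T)\,m(a)\,\|F\|_*$.
\end{lemma}
\proof
It is enough to consider $F=u\star v$. Put $u_a(y):=\sum_{\gamma\in\Gamma}u(a^{-1}\gamma y)$, and define $v_a$ in the same way. Unfolding gives $\nu_a(F)=\int_{\widehat X}(d^{-1}\widehat Tu_a)\,v_a$ and $\int F=\int_{\widehat X}u_a\int_{\widehat X}v_a$. The sum defining $u_a$ has at most $m(a)$ non-zero terms. So $\|u_a\|_2^2\leq m(a)\|u\|_2^2$, and likewise for $v$.
\endproof

A {\it box} is the unit ball $B$ of a Euclidean norm $|\cdot|_B$ on $\fg$. A map is {\it $B$-smooth} if its derivatives along vectors of $B$, including the one of order zero, are $O(1)$ up to a large fixed order. Values in $\fg$ are measured with $|\cdot|_B$. Each step below loses a bounded number of derivatives, which determines $k$.

Let $\fl$ be the sum of $\ft$ and of some of the $\fg_\beta$, and let $\fm$ be the sum of the others. For $t\in\T$, let $D$ be the restriction of $\Ad(t^{-1})-1$ to $\fm$. We say that $(t,\fl,B)$ is {\it admissible} with constant $C$ if $\fl\perp\fm$ for $|\cdot|_B$, if $D$ is invertible, and if
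$$|Z|\leq C\quad\text{and}\quad[Z,B]\subset CB\qquad\text{for all } Z\in B\cup D^{-1}(B\cap\fm).$$

\begin{lemma}\label{l_box}
Let $(t,\fl,B)$ be admissible with constant $C$. The following holds for some $c>0$; this constant and the implied ones depend on $C$.

{\rm (a)} For $Y=Y_\fl+Y_\fm$, put $Z:=D^{-1}Y_\fm$ and define $\Theta(Y)$ by $e^Zte^{Y_\fl}e^{-Z}=te^{\Theta(Y)}$. Then $\Theta$ is a diffeomorphism from $cB$ onto a set lying between $cB/2$ and $2cB$. Both $\Theta$ and $\Theta^{-1}$ are $B$-smooth.

{\rm (b)} Let $\Psi(x,Y)$ be a function on $G\times\fl$, supported where $x$ is in a fixed compact set and $Y\in cB/2$. Assume that $\Psi$ and its derivatives in $x$ are $B$-smooth in $Y$. Then the image of $\Psi\,dx\,dY$ under $(x,Y)\mapsto xte^Yx^{-1}$ has a density $F$ with $\|F\|_*\lesssim1/\vol(B\cap\fm)$.
\end{lemma}
\proof
(a) Since $[B,B]\subset CB$, the Campbell--Hausdorff series is holomorphic and bounded on a complex ball of fixed radius for $|\cdot|_B$. We have
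$$t^{-1}e^Zte^{Y_\fl}e^{-Z}=\big(e^{Z+Y_\fm}e^{-Z}\big)\exp\big(e^{\ad Z}Y_\fl\big).$$
The path $q(\tau):=\log(e^{Z+\tau Y_\fm}e^{-Z})$ solves
$$q'={\ad q\over e^{\ad q}-1}\int_0^1e^{\theta\ad(Z+\tau Y_\fm)}Y_\fm\,d\theta,\qquad q(0)=0.$$
Here $Z$ appears only through $\ad Z$, whose operator norm for $|\cdot|_B$ is $O(|Y|_B)$. So $\Theta$ is holomorphic and bounded on a complex ball of fixed radius. Its differential at 0 is the identity. Cauchy's estimates and the inverse function theorem give (a).

(b) We first show that $\|F_0\|_*\lesssim1$ if $F_0\circ\exp$ is $B$-smooth and supported in $2cB$. Choose $\chi\geq0$, equal to 1 on $\exp(cB/2)$ and supported in $\exp(cB)$, with $\chi\circ\exp$ $B$-smooth. In exponential coordinates, $F_0(xy^{-1})\chi(y)$ is $B$-smooth in $(x,y)$ and supported in $4cB\times4cB$. A Fourier expansion writes it as $\sum c_ju_j(x)v_j(y)$, where $\sum|c_j|\lesssim1$ and $u_j,v_j$ are bounded by 1 and supported in $\exp(4cB)$. Put $x=gy$ and integrate in $y$. We get $F_0\int\chi=\sum c_j\,u_j\star v_j$. Since $\|u_j\|_2\|v_j\|_2\lesssim\vol B\asymp\int\chi$, the assertion follows.

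Now substitute $x=x_0e^Z$ with $Z=D^{-1}Y_\fm$. Average over $Y_\fm$ against a probability density of the form $\chi_1/\vol(B\cap\fm)$, with $\chi_1$ $B$-smooth and supported in $cB/2$. By (a), for each $x_0$ we obtain the density $F_0(t^{-1}x_0^{-1}gx_0)/\vol(B\cap\fm)$, with $F_0$ as above. It remains to integrate over $x_0$, which stays in a compact set.
\endproof

We now construct boxes. A {\it scale} is an even function $r:R\to(0,2]$ such that each set $R_\tau:=\{\beta:\ r_\beta\leq\tau\}$ consists of all the roots in the group generated by $R_\tau\cap R_X$. Then $r_{\beta+\gamma}\leq\max(r_\beta,r_\gamma)$, and $\max(r,\delta)$ is also a scale for $\delta\leq2$. Since $K$ contains no simple factor of $G$, the set $R_X$ generates the root lattice. So a non-degenerate $t$ defines a scale $r(t)$: we let $r_\beta(t)$ be the least $\tau$ such that $\beta$ is in the group generated by the $\gamma\in R_X$ with $|1-\gamma(t)|\leq\tau$. We have $|1-\beta(t)|\lesssim r_\beta(t)$ for all $\beta$, and $r_\beta(t)\leq|1-\beta(t)|$ for $\beta\in R_X$.

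Say that $\beta$ and $\gamma$ are {\it linked} if $[\fg_\beta,\fg_\gamma]\not=0$, that is, if $\beta=\pm\gamma$ or one of $\beta\pm\gamma$ is a root. Non-orthogonal roots are linked. If $\gamma$ is a root in the group generated by $S\subset R$, then $\fg_\gamma$ is in the Lie algebra generated by the $\fg_{\gamma'}$, $\gamma'\in S$. Therefore,
\begin{equation}\label{eq_link}
\text{a root linked to such a $\gamma$ is linked to an element of $S$.}
\end{equation}
Put $\sigma_\beta:=\min\{r_\gamma:\ \gamma\text{ linked to }\beta\}$. Define the box $B(r)$ by
$$\Big|H+\sum_{\beta>0}Y_\beta\Big|^2_{B(r)}:=\sum_{\beta>0}{|\beta(H)|^2\over r_\beta^2}+\sum_{\beta>0}{|Y_\beta|^2\over r_\beta\sigma_\beta}\qquad(H\in\ft,\ Y_\beta\in\fg_\beta),$$
and set
$$V(r):=\exp\Big(-\int_0^2(\rk R_\tau+|R_\tau|){d\tau\over\tau}\Big),\qquad\Pi(r):=\prod_{\beta>0}{r_\beta\over\sigma_\beta}\cdot$$
Choosing independent roots with successively smallest $r_\beta$, we see that
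\begin{equation}\label{eq_V}
V(r)\asymp\vol(B(r)\cap\ft)\prod_{\beta>0}r_\beta^2.
\end{equation}
Also, $V(r)\leq(\min r)^3$, and comparable scales have comparable $V$ and $\Pi$.

\begin{lemma}\label{l_adm}
If $|1-\beta(t)|\geq a\,r_\beta$ for all the roots $\beta$ of $\fm$, then $(t,\fl,B(r))$ is admissible, with a constant depending only on $a>0$.
\end{lemma}
\proof
Put $B:=B(r)$. Clearly $B$ is bounded and $[B\cap\ft,B]\subset O(1)B$. Since $\sqrt{r_\beta\sigma_\beta}\leq2\sqrt{\sigma_\beta/r_\beta}\leq2$, it suffices to show that $[Z,Y]\in O(1)B$ for $Y\in B$ and $Z\in\fg_\beta$ with $|Z|\leq\sqrt{\sigma_\beta/r_\beta}$.

If $Y\in\ft$, then $[Z,Y]\in\fg_\beta$ has size $O(\sqrt{r_\beta\sigma_\beta})$. If $Y\in\fg_\beta$, then $[Z,Y]\in\R H_\beta$ has size $O(\sigma_\beta)$, and $\sigma_\beta\leq r_\gamma$ whenever $\gamma(H_\beta)\not=0$. Finally, let $Y\in\fg_\gamma$, and let $\mu=\beta\pm\gamma$ be a root. By \eqref{eq_link}, $\min(\sigma_\beta,\sigma_\gamma)\leq\sigma_\mu$. The roots $\beta,\gamma,\mu$ are pairwise linked, so $\max(\sigma_\beta,\sigma_\gamma)\leq\min(r_\beta,r_\mu)$. Moreover, $r_\gamma\leq\max(r_\beta,r_\mu)$. The product of these three inequalities is $(\sigma_\beta/r_\beta)\,r_\gamma\sigma_\gamma\leq r_\mu\sigma_\mu$, as required.
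\endproof

\begin{lemma}\label{l_roots}
Assume that $R$ is irreducible and that each $R_\tau$ is empty or of rank $\geq2$. Then $\Pi(r)\leq V(r)^{-(N-1)/3}$.
\end{lemma}
\proof
We have $\log\Pi(r)=\int_0^2q_\tau\,d\tau/\tau$, where $q_\tau$ counts the positive roots outside $R_\tau$ which are linked to a root of $R_\tau$. Put $j:=\rk R_\tau\geq2$. We need $3q_\tau\leq(N-1)(j+|R_\tau|)$. Since $|R_\tau|\geq2j$, it suffices that $q_\tau\leq j(N-1)$. By \eqref{eq_link}, a root counted by $q_\tau$ is linked to one of the $j$ simple roots of $R_\tau$. Note that $R_X$ contains a short root when there are two lengths, because it generates the root lattice.

In types $A,D,E$, linked means non-orthogonal, and $q_\tau\leq j(N-1)$ follows. The same argument works for $B_n$ with $n\geq3$ and $R_K\not=D_n$. Indeed, $R_X$ then contains a long root, so $N-1=4n-6$, and a long (resp. short) root is linked to $4n-6$ (resp. $3n-3$) other positive roots. For $(B_n,D_n)$, we have $R_\tau=B_j$, $j+|R_\tau|=j(2j+1)$ and $q_\tau=(2j+1)(n-j)$. The inequality we need reads $3(n-j)\leq j(2n-2)$, which is true.

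For $C_n$ with $n\geq2$, the roots of $R_\tau$ involve $i$ coordinates, with $2\leq i\leq2j$. Then $q_\tau\leq i(2n-i)\leq j(4n-6)$, as one checks separately for $i=2$ and $i\geq3$. For $F_4$ and $G_2$, we have $q_\tau\leq22$ and $q_\tau\leq4$ respectively, which is at most $2(N-1)$.
\endproof

Fix constants $1/2=a_0>a_1>\cdots>a_{|R|}=:a_*$, each one small enough with respect to the previous one. Then fix $c_*>0$ small with respect to $a_*$. Choose a smooth partition of unity on the unit circle minus the point 1, as follows. Each function is supported by an arc of length at most $c_*\rho$, where $\rho$ is the distance from the arc to 1. Its $i$-th derivative is $O_i(\rho^{-i})$. There are $O(1)$ arcs for each dyadic range of $\rho$.

Call {\it elementary} a non-zero product $\psi(t)=\prod_{\beta\in R_X,\,\beta>0}\theta_\beta(\beta(t))$, where the $\theta_\beta$ belong to this partition. The sum of the elementary functions is 1 on the non-degenerate elements. For each $\psi$, choose $t_\psi$ in its support and put $V_\psi:=V(r(t_\psi))$. On the support we have $r(t)\asymp r(t_\psi)$ and $|1-\beta(t/t_\psi)|\lesssim c_*r_\beta(t_\psi)$ for all $\beta\in R$. The roots generate the character group of $\T$. So $\psi$ is supported in $t_\psi\exp(a_*B)$ with $B=B(r(t_\psi))$, and it is $B$-smooth in this chart.

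\begin{proposition}\label{p_key}
Let $\psi$ be elementary and let $\phi$ be supported in a fixed compact set, with $\|\phi\|_{C^k}\leq1$. Then
$$\int|F_{\phi,\psi}|\lesssim V_\psi\qquad\text{and}\qquad\|F_{\phi,\psi}\|_*\lesssim V_\psi^{-(N-1)/3}.$$
\end{proposition}
\proof
The first bound follows from \eqref{eq_weyl} and \eqref{eq_V}. For the second, note that $K$, $\psi$ and $V_\psi$ split as products over the simple factors of $G$. Fourier series in charts write $\phi$ as an absolutely convergent sum of tensor products. So we can assume that $G$ is simple. Put $r:=r(t_\psi)$ and $B:=B(r)$. In the statements about supports below, the implied constants do not depend on the $a_i$.

\medskip
\noindent
{\it Step 1: the roots of $K$ which are almost trivial at $t_\psi$.} Choose $j$ such that no ratio $|1-\beta(t_\psi)|/r_\beta$ lies in $(a_{j+1},a_j)$. Let $R_0\subset R_K$ be the set of roots whose ratio is at most $a_{j+1}$. We claim that
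\begin{equation}\label{eq_R0}
\sigma_\beta\geq r_\beta/2\qquad\text{for }\beta\in R_0.
\end{equation}
By \eqref{eq_link}, $\beta$ is linked to some $\gamma\in R_X$ with $|1-\gamma(t_\psi)|\leq\sigma_\beta$. One of $\gamma\pm\beta$ is a root $\gamma'$, and $\gamma'\in R_X$ because $R_K$ is closed under addition. Since $|1-\gamma'(t_\psi)|\leq\sigma_\beta+r_\beta/2$ and $\beta=\pm(\gamma'-\gamma)$, we get $r_\beta\leq\sigma_\beta+r_\beta/2$. This is \eqref{eq_R0}.

If $\beta,\gamma\in R_0$ and $\beta+\gamma$ is a root, \eqref{eq_R0} shows that its ratio is at most $4a_{j+1}<a_j$. So $R_0$ is closed, and $\fl_0:=\ft\oplus\bigoplus_{\beta\in R_0,\,\beta>0}\fg_\beta$ is the Lie algebra of a compact connected subgroup $L_0\subset K$. By \eqref{eq_R0} again, $r$ is constant up to a bounded factor on each irreducible component of $R_0$, and $|H_\beta|_B\asymp1/r_\beta$ for $\beta\in R_0$. Hence $B\cap\fl_0$ is comparable to the product of a box in the centre of $\fl_0$ and of round balls in its simple ideals. Moving $t_\psi$ along the coroots of $R_0$, we find $t_0\in t_\psi\exp(O(a_{j+1})B)$ such that $\beta(t_0)=1$ for $\beta\in R_0$, and $|1-\beta(t_0)|\geq a_jr_\beta/2$ for the other roots.

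In \eqref{eq_weyl}, write $t=t_0e^H$, replace $x$ with $xy$ and average over $y\in L_0$. This does not change $\phi$. Apply Weyl's integration formula on $\fl_0$, which absorbs the factor $\prod|\beta(H)|^2$ over the positive roots of $R_0$. We find that $F_{\phi,\psi}\,dg$ is the image of
\begin{equation}\label{eq_step1}
J\,\phi(x)\Psi_0(Y)\,dx\,dY,\qquad J:=\prod_{\beta>0,\ \beta\notin R_0}r_\beta^2,
\end{equation}
under $(x,Y)\mapsto xt_0e^Yx^{-1}$. Here $\Psi_0$ is the $\Ad L_0$-invariant extension to $\fl_0$ of a $B$-smooth function on $\ft$, invariant under the Weyl group of $R_0$. It is supported in $O(a_{j+1})B$. By the theorems of Chevalley and Schwarz \cite{Schwarz}, every smooth Weyl-invariant function on $\ft$ has a smooth invariant extension. By the open mapping theorem, the extension operator is continuous. It commutes with dilations of the simple ideals and with linear maps of the centre. So $\Psi_0$ is $B$-smooth.

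\medskip
\noindent
{\it Step 2: the two smallest values of $r$ are comparable.} Choose $\alpha\in R_X$ with $r_\alpha=\min r$. Put $\eta:=\min_{\beta\not=\pm\alpha}r_\beta$, or $\eta:=r_\alpha$ if $R=\{\pm\alpha\}$. Put $\tilde r:=\max(r,\eta)$. By Lemma \ref{l_roots}, or trivially in rank one,
\begin{equation}\label{eq_Pi}
\Pi(\tilde r)\leq V(\tilde r)^{-(N-1)/3}.
\end{equation}
Suppose that $r_\alpha>a_*\eta$, so that $r\asymp\tilde r$. Apply Lemmas \ref{l_adm} and \ref{l_box} to $(t_0,\fl_0,B)$ and \eqref{eq_step1}. We get $\|F_{\phi,\psi}\|_*\lesssim\Pi(r)$, and \eqref{eq_Pi} concludes.

\medskip
\noindent
{\it Step 3: one root is much smaller than the others.} Suppose now that $r_\alpha\leq a_*\eta$. Put $\delta:=r_\alpha/a_*$ and $h:=\delta/\eta\leq1$. Then $V(r)\asymp h^3V(\tilde r)$. By \eqref{eq_Pi}, it suffices to prove that
\begin{equation}\label{eq_goal}
\|F_{\phi,\psi}\|_*\lesssim h^{-(N_\alpha-1)}\Pi(\tilde r).
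\end{equation}

By \eqref{eq_R0}, no root of $R_0$ is linked to $\alpha$. So the three-dimensional algebra $\fs:=\R H_\alpha\oplus\fg_\alpha$ commutes with $\fl':=\ker\alpha\oplus\bigoplus_{\beta\in R_0,\,\beta>0}\fg_\beta$. Put $\fl:=\fs\oplus\fl'$ and write $Y=Y_\fs+Y'$ for its elements. Write $t_0=t_1e^{H_1}$ with $\alpha(t_1)=1$, $H_1\in\R H_\alpha$ and $|H_1|\asymp r_\alpha$. The element $t_1$ centralizes $\fl$. By Lemma \ref{l_adm}, $(t_1,\fl,\widetilde B)$ is admissible for $\widetilde B:=B(\tilde r)$, with a constant depending only on $a_j$. On $\fl$ we have $|Y|_{\widetilde B}\asymp|Y_\fs|/\eta+|Y'|_B$.

In \eqref{eq_step1}, write $t_0e^Y=t_1e^{H+Y'}$ with $H\in\R H_\alpha$. On the support, $H$ stays in a half-line and $|H|\asymp r_\alpha$. Replace $x$ with $xe^Z$ and average over $Z$ in a small fixed ball of $\fg_\alpha$, against a smooth density. The map $(Z,H)\mapsto Y_\fs=\Ad(e^Z)H$ is a diffeomorphism onto an open cone of $\fs$. It is homogeneous in $H$, with Jacobian $\asymp|H|^2$. So $F_{\phi,\psi}\,dg$ is the image of $Jr_\alpha^{-2}\Psi(x,Y_\fs,Y')\,dx\,dY$ under $(x,Y)\mapsto xt_1e^Yx^{-1}$. The function $\Psi$ is supported where $|Y_\fs|\lesssim a_*\delta$ and $|Y'|_B\lesssim a_{j+1}$. It has bounded derivatives in $x$, in $Y_\fs/\delta$, and in $Y'$ along $B$.

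Let $\langle\cdot,\cdot\rangle$ be the Killing form. In dimension three, Radon's inversion formula is local: a function is a constant times the average, over all directions, of the second derivative of its integrals over parallel planes \cite{Helgason}. Applied in the variable $Y_\fs/\delta$, it gives
$$\Psi(x,Y_\fs,Y')=\int_{\xi\in\fs,\,|\xi|=1}\chi\big(Y_\fs/\sqrt{\delta\eta}\big)\,\Psi_\xi\big(x,\langle\xi,Y_\fs\rangle/\delta,Y'\big)\,d\xi.$$
The function $\Psi_\xi$ has bounded derivatives and vanishes unless its second argument is $O(a_*)$. The cut-off $\chi$ is fixed and supported in a ball of radius $O(a_*)$; we chose it so that the first factor is 1 on the support of $\Psi$.

Fix $\xi$ with $\langle\xi,\xi\rangle\not=0$, which excludes a null set. The space
$$\fh:=\{Y\in\fg:\ [\xi,Y]=0,\ \langle\xi,Y\rangle=0\}$$
is a subalgebra stable under $\Ad t_1$. The complex group generated by $\fs$ preserves the complexifications of $\fs,\fl',\fm$ and conjugates $\xi$ to a multiple of $H_\alpha$. Hence $\fh=\fl'\oplus(\fh\cap\fm)$, and $\fh\cap\fm$ has codimension $2(N_\alpha-1)$ in $\fm$. Define a box $B_\xi$ by
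$$|Y|^2_{B_\xi}:=|Y|^2_{\widetilde B}+h^{-1}\dist_{\widetilde B}(Y,\fh)^2+\delta^{-2}\langle\xi,Y\rangle^2.$$

We check that $(t_1,\fl,B_\xi)$ is admissible, with a constant depending only on $a_j$. The spaces $\fl$ and $\fm$ are orthogonal. Any $Y\in B_\xi$ is a sum $Y_1+Y_2$ with $Y_1\in\sqrt h\,\widetilde B$ and $Y_2\in\fh\cap\widetilde B$; both terms are in $\fm$ if $Y$ is. As $D$ preserves $\fh\cap\fm$, any $Z$ in $B_\xi\cup D^{-1}(B_\xi\cap\fm)$ is a sum $Z_1+Z_2$ with $Z_2\in\fh$, where $\ad Z_1$ and $\ad Z_2$ have norms $O(\sqrt h)$ and $O(1)$ for $|\cdot|_{\widetilde B}$. So $[Z,Y]$ is within $O(\sqrt h)\widetilde B$ of $[Z_2,Y_2]\in\fh\cap O(1)\widetilde B$. Since $Z_2$ and $Y_2$ commute with $\xi$,
$$|\langle\xi,[Z,Y]\rangle|=|\langle\xi,[Z_1,Y_1]\rangle|\lesssim\eta\,|[Z_1,Y_1]|_{\widetilde B}\lesssim\eta h=\delta.$$
Thus $[Z,Y]\in O(1)B_\xi$. Moreover, $Z$ is bounded because $B_\xi\subset\widetilde B$.

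On $\fl$ we have $|Y|_{B_\xi}\asymp|Y_\fs|/\sqrt{\delta\eta}+|\langle\xi,Y_\fs\rangle|/\delta+|Y'|_B$. So the integrand $\chi\Psi_\xi$ satisfies the hypotheses of Lemma \ref{l_box}(b) for $B_\xi$. Finally, $\vol(B_\xi\cap\fm)\asymp h^{N_\alpha-1}\vol(\widetilde B\cap\fm)$ and $Jr_\alpha^{-2}\lesssim\Pi(\tilde r)\vol(\widetilde B\cap\fm)$. Integrating over $\xi$ gives \eqref{eq_goal}.
\endproof

\section{Proof of the main result}\label{s_proof}

Let $\eps(T)\leq\eps\leq1$ and put $L:=1+|\log\eps|$. We begin with a local estimate, valid for every lattice.

\begin{proposition}\label{p_local}
If $\phi$ is supported in a fixed compact subset of $G/K$, then for every $a\in G$
$$\Big|\nu_a(F_\phi)-s\int\phi\Big|\lesssim\|\phi\|_{C^k}\,m(a)\,\eps^\kappa L^{|R|+1}.$$
\end{proposition}
\proof
Assume that $\|\phi\|_{C^k}\leq1$. Put $V_0:=\eps^\kappa$, so that $\eps V_0^{-(N-1)/3}=V_0$. Since $V(r)\leq(\min r)^3$, there are $O(L^{|R|})$ elementary functions with $V_\psi\gtrsim V_0$. Let $F'$ be the sum of the $F_{\phi,\psi}$ with $V_\psi\geq V_0$. By Lemma \ref{l_count} and Proposition \ref{p_key},
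$$\Big|\nu_a(F')-\int F'\Big|\lesssim m(a)V_0L^{|R|}.$$

We now bound $F_\phi-F'$. Fix a smooth $\phi^+\geq0$ with compact support, equal to 1 on a large compact set, and a large constant $C_1$. Let $F^+$ be the sum of the $F_{\phi^+,\psi}$ with $V_0/C_1\leq V_\psi\leq C_1V_0$. For each power of two $\delta\in[V_0,2]$, average $F^+(gb)$ over $b$ in the ball of radius $C_1\delta$ about the identity of $G$. Let $\Phi(g)\geq0$ be the sum of these averages. By Proposition \ref{p_key},
$$\int\Phi\lesssim V_0L^{|R|+1}\qquad\text{and}\qquad\|\Phi\|_*\lesssim V_0^{-(N-1)/3}L^{|R|+1}.$$
So $\nu_a(\Phi)\lesssim m(a)V_0L^{|R|+1}$ by Lemma \ref{l_count}. The proposition follows once we show that $|F_\phi-F'|\lesssim\Phi$.

The function $F_\phi-F'$ is bounded. If it does not vanish at $g$, then $g=xtx^{-1}$ with $x$ bounded, $t$ non-degenerate and $V(r)\lesssim V_0$ for $r:=r(t)$. Let $\delta\leq2$ be the least power of two such that $\delta\geq\min r$ and $V(\max(r,\delta))\geq V_0$. By minimality, $V(\max(r,\delta))\asymp V_0$. Also $\delta^3\geq V_0$, so $\delta\in[V_0,2]$. A volume argument gives $H\in\ft$ with $|H|\leq\delta$ such that $t':=te^H$ satisfies
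\begin{equation}\label{eq_move}
|1-\beta(t')|\asymp\max(|1-\beta(t)|,\delta)\qquad\text{for all }\beta\in R_X.
\end{equation}
Let $B$ be the round ball of radius $\delta$ in $\fg$. Then $(t',\fk,B)$ is admissible with a bounded constant. By Lemma \ref{l_box}(a), if $c>0$ is a small constant, every element of $t'\exp(cB)$ is conjugate by a bounded element to some $t'e^Y$, with $Y\in\fk$ and $|Y|\lesssim c\delta$. The distance between two conjugacy classes of $K$ is the distance between their intersections with $\T$. So $t'e^Y$ is conjugate in $K$ to some $t''\in\T$ within $O(c\delta)$ of $t'$. Then $t''$ also satisfies \eqref{eq_move}, whence $r(t'')\asymp\max(r,\delta)$ and $V(r(t''))\asymp V_0$.

It follows that $F^+(gb)\geq1$ for all $b\in xe^H\exp(cB)x^{-1}$, if $C_1$ is large enough. These elements $b$ fill a fixed proportion of the ball of radius $C_1\delta$. Hence $\Phi(g)\gtrsim1$.
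\endproof

Fix a smooth function $\chi\geq0$ on $G/K$, with compact support and integral 1. Let $\mathcal E$ be the bounded set of elements of $G$ having an isolated fixed point in the support of $\chi$. The next lemma is uniform in $T$ and does not use any spectral information.

\begin{lemma}\label{l_cusp}
Assume {\rm (H)}. There are $\theta>0$ and compact sets $\widehat X_Q\subset\widehat X$, for $Q\geq1$, such that for every modular correspondence
$$\int_{\widehat X_Q}m(a)\,da\lesssim Q^l\qquad\text{and}\qquad\int_{\widehat X\setminus\widehat X_Q}\big(1+\nu_a(\mathcal E)\big)\,da\lesssim e^{-\theta Q}.$$
\end{lemma}
\proof
We can assume that $\Gamma$ is not cocompact. Then $G$ is the identity component of the group of real points of a rational group, in which $\Gamma$ is arithmetic. We use reduction theory \cite{Borel}: $\widehat X$ is covered by finitely many Siegel sets, and any Siegel set meets only finitely many of its $\Gamma$-translates. A Siegel set is attached to a minimal rational parabolic subgroup $UMA$. It consists of the points
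$$a=uy,\qquad y=ze^Hk_0,$$
where $u$ is in a bounded fundamental domain $\omega$ of $\Gamma\cap U$ in $U$, $z$ is in a compact subset of $M$, $k_0$ is in a maximal compact subgroup, and $\alpha(H)\geq-O(1)$ for all simple rational roots $\alpha$. The Haar measure is $e^{-2\rho(H)}du\,dz\,dH\,dk_0$, where $e^{2\rho(H)}$ is the Jacobian of conjugation by $e^H$ on $U$. Put $h:=\max_\alpha\alpha(H)$. Let $\widehat X_Q$ be the closure of the image of the parts $\{h\leq Q\}$ of our Siegel sets.

Let $n(a)$ be the number of indices $i$ such that $a^{-1}\Gamma g_ia$ meets $\mathcal E$. Then $\nu_a(\mathcal E)\leq m(a)n(a)/d$. By the formula for the Haar measure, it suffices to prove, for some $\theta>0$, that
\begin{equation}\label{eq_cusp}
m(a)\lesssim e^{2\rho(H)}\qquad\text{and}\qquad\int_\omega n(uy)\,du\lesssim d\,e^{-\theta h}.
\end{equation}

The $U$-components of the points of $a\Omega$ lie in $ue^H\omega'e^{-H}$, with $\omega'\subset U$ a fixed compact set. The other components stay within a bounded distance of those of $a$. Since $e^{-H}\omega e^H$ is bounded, comparing volumes shows that $ue^H\omega'e^{-H}$ meets $O(e^{2\rho(H)})$ translates of $\omega$ by $\Gamma\cap U$. So $a\Omega$ is covered by $O(e^{2\rho(H)})$ $\Gamma$-translates of a fixed Siegel set. Each of them contains $O(1)$ points of $\Gamma a$. This gives the first bound.

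For the second, we can assume that $h$ is large. Choose a simple root $\alpha$ with $\alpha(H)=h$, and let $P_\alpha\supset UMA$ be the corresponding maximal rational parabolic subgroup. Let $v_0$ be a rational generator of the top exterior power of the Lie algebra of its unipotent radical. It generates an irreducible rational representation $E$ of $G$. The stabilizer of $\R v_0$ is $P_\alpha$, and $\R v_0$ is the space of $U$-fixed vectors. This line is the highest weight space of $A$, say of weight $\mu$. Every other weight is $\mu-\alpha$ minus a sum of simple roots. Fix a $\Gamma$-stable lattice $E_\Z$ in which $v_0$ is primitive, and put $b:=e^{-\mu(H)}$. For $u\in\omega$ we have $\|a^{-1}v\|\asymp\|e^{-H}v\|$ on $E$. Hence
$$\|a^{-1}v_0\|\lesssim b\qquad\text{and}\qquad\|a^{-1}v\|\gtrsim be^h\quad\text{for }v\in E_\Z\setminus\R v_0.$$

Suppose that $g\in\Gamma g_i$ and $a^{-1}ga\in\mathcal E$. Then $g\notin P_\alpha$. Indeed, an element in a compact subgroup of $P_\alpha$ commutes with a non-trivial $\R$-split torus, whereas the centralizer of $g$ has compact identity component. So $w:=u^{-1}g^{-1}v_0$ is not fixed by $U$. Fix a basis $(Y_j)$ of the Lie algebra of $U$. As $a^{-1}ga$ is bounded, the lattice $\Lambda_i(u):=u^{-1}g_i^{-1}E_\Z$ has the following property for some $j$ and for a fixed constant $C$.

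\medskip
\noindent
$(\ast)_j$ {\it It contains a primitive vector $w$ with $Y_jw\not=0$ and $\|y^{-1}w\|\leq Cb$, and all its vectors $w'\notin\R w$ satisfy $\|y^{-1}w'\|\geq be^h/C$.}

\medskip
Let $n_j(u)$ be the number of $i$ such that $\Lambda_i(u)$ satisfies $(\ast)_j$. Since $\mathcal T\Gamma=\mathcal T$, this is a function on $(\Gamma\cap U)\backslash U$. We have $n(uy)\leq\sum_jn_j(u)$.

Fix $i,j,u$ and a long interval $I$ centred at 0. Let $S$ be the set of $\tau\in I$ such that $\Lambda_i(ue^{\tau Y_j})=e^{-\tau Y_j}\Lambda_i(u)$ satisfies $(\ast)_j$. Each $\tau_0\in S$ gives a primitive $w\in\Lambda_i(u)$ and a non-constant polynomial $q_w(\tau):=y^{-1}e^{-\tau Y_j}w$ of degree at most $\dim E$. Let $I'$ be the component of $\{\tau\in I:\ \|q_w(\tau)\|<be^h/C\}$ which contains $\tau_0$. Only finitely many $w$ satisfy $\|q_w(0)\|<be^h/C$. So $I'\not=I$ if $I$ is long enough, and then $\sup_{I'}\|q_w\|=be^h/C$. At any point of $S\cap I'$, the vector given by $(\ast)_j$ must come from $\pm w$, so $\|q_w\|\leq Cb$ there. Remez's inequality for polynomials gives $|S\cap I'|\lesssim e^{-\theta h}|I'|$ with $\theta=1/\dim E$.

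The intervals $I'$ cover $S$, and we can extract a cover of multiplicity at most 2. Hence $|S|\lesssim e^{-\theta h}|I|$. So the long averages of $n_j$ along every orbit of the flow $u\mapsto ue^{\tau Y_j}$ are $O(de^{-\theta h})$. This flow preserves the Haar measure of $(\Gamma\cap U)\backslash U$. Fatou's lemma gives the second bound in \eqref{eq_cusp}.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
Lift $f$ to $G/K$ and put $f_a(x):=f(ax)\chi(x)$. The group $\Gamma$ acts freely on $G/K$, and $\int_G\chi(a^{-1}x)\,da=1$. Unfolding gives
\begin{equation}\label{eq_unfold}
{1\over d}\sum_{x\in P}f(x)=\int_{\widehat X}\nu_a(F_{f_a})\,da\qquad\text{and}\qquad\int_Xf\,d\lambda=\int_{\widehat X}\Big(\int f_a\Big)da.
\end{equation}
We have $|F_{f_a}|\lesssim\|f\|_\infty\mathbf 1_{\mathcal E}$ and $\nu_a(\mathcal E)\leq m(a)$. Taking $f=1$ and using Lemma \ref{l_cusp}, we see that $P$ is finite. In general $\|f_a\|_{C^k}\lesssim\|f\|_{C^k}$. Use Proposition \ref{p_local} on $\widehat X_Q$ and Lemma \ref{l_cusp} on its complement. The left-hand side of \eqref{eq_main} is then
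$$\lesssim\|f\|_{C^k}\big(Q^l\eps^\kappa L^{|R|+1}+e^{-\theta Q}\big).$$
Taking $Q:=1+L/\theta$ gives \eqref{eq_main}. If $f$ is supported in a fixed compact set, only a compact part of $\widehat X$ contributes to \eqref{eq_unfold}, and (H) is not needed.

Finally, let $\widehat T_n$ be equidistributed and let $f$ be bounded and continuous. For each $a$, the measures $\nu_a$ attached to $T_n$ converge vaguely to the Haar measure. The function $F_{f_a}$ is bounded, compactly supported and continuous almost everywhere. So $\nu_a(F_{f_a})\to s\int f_a$. We conclude from \eqref{eq_unfold}, by dominated convergence on $\widehat X_Q$ and Lemma \ref{l_cusp} on its complement.
\hfill$\square$

\begin{remark}\label{rk_one}\rm
Assume (H), and that $X$ carries correspondences $T'$ with $\eps(T')$ arbitrarily small. Add to $T'$ a multiple of the identity which makes up a proportion $\eta$ of the total degree. The identity has no isolated fixed point. So if $\eps(T')$ is small enough, the sum $T$ satisfies $\eps(T)\leq2\eta$ and $s-|P|/d\geq s\eta/2$. No exponent larger than 1 is therefore possible. In particular, $\kappa=1$ is optimal for such quotients of products of hyperbolic planes.
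\end{remark}

\section{On exterior correspondences}\label{s_ext}

Let $T$ be the exterior correspondence given by $\Gamma g\Gamma$. The commensurator of $\Gamma$ is dense, so $\Gamma$ is arithmetic \cite{Margulis} and (H) holds. Since $\eps(T^n)^{1/n}\to\varrho$, Corollary \ref{cor_ext} follows from Theorem \ref{th_main} once we know that $\varrho<1$.

Let $\mathcal H$ be the completion of the union of the spaces $L^2(\Gamma'\backslash G)$, where $\Gamma'$ runs over the subgroups of finite index of $\Gamma$ and all the measures have mass 1. The commensurator acts unitarily on $\mathcal H$ by $\pi(b)\varphi(x):=\varphi(b^{-1}x)$. A bounded sequence $\varphi_j$ is {\it almost invariant} under a subgroup if $\pi(b)\varphi_j-\varphi_j\to0$ for each $b$ in this subgroup.

The next lemma is closely related to the local spectral gap theorem of Boutonnet--Ioana--Salehi Golsefidy \cite{BISG}, which concerns simple groups. We derive it from property $(\tau)$. The $S$-arithmeticity argument in its proof is classical, compare \cite{LZ}.

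\begin{lemma}\label{l_gap}
Let $\Lambda\supset\Gamma$ be a finitely generated subgroup of the commensurator which is dense in $G$. Then no sequence of real unit vectors of $L^2_0(\widehat X)$ is almost invariant under $\Lambda$.
\end{lemma}
\proof
Suppose that $\varphi_j$ is such a sequence. Any weak limit is $\Lambda$-invariant and has mean zero. So $\varphi_j\to0$ weakly.

There are a number field $F$, a simply connected absolutely almost simple $F$-group $\bG$, and a surjection $G_\infty:=\bG(F\otimes\R)\to G$ with compact kernel, which define the commensurability class of $\Gamma$. The commensurator comes from the $F$-points of the adjoint group. The quotient of this group of points by the image of $\bG(F)$ is abelian of finite exponent. So, after passing to subgroups of finite index and taking preimages, we can assume that $\Gamma\subset\Lambda\subset\bG(F)$. We view the $\varphi_j$ as functions on $\Gamma\backslash G_\infty$.

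Denote by a bar the closure in the group $\bG(\A_f)$ of finite ad\`ele points. By strong approximation \cite{PR}, $\overline\Gamma$ is compact and open. Put $\Gamma^c:=\bG(F)\cap\overline\Gamma$ and $q:=[\Gamma^c:\Gamma]<\infty$. Since $\overline\Lambda=\Lambda\overline\Gamma$, the group $\bG(F)\cap\overline\Lambda$ equals $\Lambda\Gamma^c$ and contains $\Lambda$ with finite index. Let $\Lambda_0\subset\Lambda$ be a normal subgroup of finite index of $\Lambda\Gamma^c$.

The group $\overline\Lambda_0$ is open. It is not compact, because the image of $\Lambda_0$ in $G$ is not discrete. As $\Lambda_0$ is finitely generated, $\overline\Lambda_0$ has unbounded projection to $\bG(F_v)$ for some finite place $v$. By a theorem of Tits \cite{Prasad} and the Kneser--Tits property \cite{PR}, every open unbounded subgroup of $\bG(F_v)$ is the whole group. So this projection is onto. Then $\overline\Lambda_0\cap\bG(F_v)$ is open and normal in $\bG(F_v)$, hence equal to it.

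Property $(\tau)$, completed by Clozel \cite[Theorem 3.1]{Clozel}, see also \cite[Section 4]{EMMV}, says that the non-compact group $\bG(F_v)$ has no almost invariant vectors in $L^2_0(\bG(F)\backslash\bG(\A))$. The space $L^2(\Gamma^c\backslash G_\infty)$ is the space of $\overline\Gamma$-fixed vectors of $L^2(\bG(F)\backslash\bG(\A))$. A sequence in this space which is almost invariant under $\Lambda_0$ is uniformly so on compact subsets of $\overline\Lambda_0\subset\Lambda_0\overline\Gamma$. Its distance to the constants therefore tends to 0.

Since $\varphi_j\to0$ weakly, we can extract $q+1$ subsequences $\varphi_j^0,\ldots,\varphi_j^q$ which are asymptotically orthonormal. For a unit vector $c\in\R^{q+1}$, put
$$\Phi_j^c(x):=\Big({1\over q}\sum_{\gamma\in\Gamma\backslash\Gamma^c}\Big|\sum_ic_i\varphi_j^i(\gamma x)\Big|^2\Big)^{1/2}.$$
These functions are $\Gamma^c$-invariant and their norms tend to 1. They are almost invariant under $\Lambda_0$, because $\Gamma^c$ normalizes $\Lambda_0$. So $\Phi_j^c\to1$ in $L^2$. Apply this to the basis vectors of $\R^{q+1}$ and to their normalized pairwise sums. For large $j$, we find a point $x$ at which the $q+1$ vectors $q^{-1/2}(\varphi_j^i(\gamma x))_\gamma$ of $\R^q$ have Gram matrix close to the identity. This is impossible.
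\endproof

\noindent
{\bf End of the proof of Corollary \ref{cor_ext}.}
Let $\Lambda_n$ be the group generated by the $g^i\Gamma g^{-i}$ with $0\leq i\leq n$. It is finitely generated. By Borel's density theorem and irreducibility, it is either discrete or dense.

Suppose that all the $\Lambda_n$ are discrete. The covolumes of lattices in $G$ are bounded below, by the Kazhdan--Margulis theorem. So $\Lambda_{n+1}=\Lambda_n$ for some $n$, and $g\Lambda_ng^{-1}\subset\Lambda_n$. Equality holds since the covolumes agree. The lattice $\Lambda_n$ is then normalized by the dense group generated by $g$ and $\Gamma$, which is absurd. Hence some $\Lambda_n$ is dense.

On $L^2(\widehat X)$ we have $d^{-1}\widehat T=\mathrm{pr}\circ\pi(g^{-1})$, where $\mathrm{pr}$ is the orthogonal projection of $\mathcal H$ onto $L^2(\widehat X)$. If $\eps(T^n)=1$, there are real unit vectors $\varphi_j\in L^2_0(\widehat X)$ with $\|(\mathrm{pr}\circ\pi(g^{-1}))^n\varphi_j\|\to1$. By induction on $i\leq n$, the distance from $\pi(g^{-i})\varphi_j$ to $L^2(\widehat X)$ tends to 0. So $\varphi_j$ is almost invariant under $\Lambda_n$, contrary to Lemma \ref{l_gap}. Thus $\varrho^n\leq\eps(T^n)<1$.
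\hfill$\square$

\section{On compact groups and the optimal exponent}\label{s_compact}

Let $G$ be compact and $\Gamma$ trivial. A correspondence $T$ then defines a finitely supported probability measure $\nu:=d^{-1}\sum\delta_{g_i}$, and every such measure with rational weights arises in this way. We have $d^{-1}\sum_{a\in P}f(a)=\nu(F_f)$. For any measure $\nu$, put $\eps(\nu):=\sup\|\pi(\nu)\|$, over the non-trivial irreducible unitary representations $\pi$. Then $\eps(T)=\eps(\nu)$.

Benoist--de Saxc\'e \cite{BdS} proved the following, extending work of Bourgain and Gamburd. If $G$ is simple and the $g_i$ generate a dense subgroup and have algebraic entries in the adjoint representation, then $\eps(T^n)$ decays exponentially. By Theorem \ref{th_main}, the isolated fixed points of the words of length $n$ then equidistribute exponentially fast. This gives a speed, in this case, for the Arnold--Krylov--Guivarc'h type statement of \cite[Section 3]{Dinh}. Taking products over the simple factors, we also obtain on every $G$ a sequence of finitely supported probability measures $\omega_n$ with $\eps(\omega_n)\to0$.

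We turn to Theorem \ref{th_sharp}. The idea is to put a mass $\delta^3$ near the elements with a two-dimensional set of fixed points, and to remove the same mass at distance $\delta$ from them.

Choose $\alpha\in R_X$ with $N_\alpha=N$. Let $\T_\alpha$ be the identity component of the kernel of $\alpha$ in $\T$, and let $S_\alpha$ be the connected subgroup with Lie algebra $\R H_\alpha\oplus\fg_\alpha$. They commute. Fix a smooth probability density on $\T_\alpha$, supported where $\beta(t)\not=1$ for all $\beta\not=\pm\alpha$. Let $\nu_0$ be the law of $xtx^{-1}$, where $t$ has this density and $x$ is Haar distributed. For an irreducible $\pi$, let $\mu_\pi$ be the sum of its highest weight and of half the sum of the positive roots.

\begin{lemma}\label{l_char}
We have $\|\pi(\nu_0)\|\lesssim|\mu_\pi|^{1-N}$. For small $\delta>0$, there is a smooth real function $q_\delta$ of integral $1$ such that
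$$|q_\delta|\lesssim\delta^{-3}\qquad\text{and}\qquad\eps(\nu_0-q_\delta\,dg)\lesssim\delta^{N-1}.$$
\end{lemma}
\proof
The operator $\pi(\nu_0)$ is the scalar $\nu_0(\operatorname{tr}\pi)/\dim\pi$. On the support of our density, only one factor of the Weyl denominator vanishes. Apply Weyl's character formula with l'H\^opital's rule, and integrate by parts on $\T_\alpha$. For any $i$, we get
$$|\nu_0(\operatorname{tr}\pi)|\lesssim_i|\mu_\pi|\sum_{w\in W}\big(1+\dist(w\mu_\pi,\R\alpha)\big)^{-i}.$$
If one of these distances is at most $c|\mu_\pi|$, with $c$ small, then $\dim\pi\asymp\prod_{\beta>0}|\langle w\mu_\pi,\beta\rangle|\gtrsim|\mu_\pi|^N$. Otherwise the sum is $O(|\mu_\pi|^{-i})$. This proves the first bound.

The measure $\nu_0$ is the image of a smooth compactly supported density on $G/(\T S_\alpha)\times\T_\alpha$. This manifold has dimension $l-3$, and the map is an immersion on the support. So balls of radius $\delta$ have $\nu_0$-measure $O(\delta^{l-3})$. Let $b_\delta\lesssim\delta^{-l}$ be a smooth probability density supported in the ball of radius $\delta$ about the identity. Let $\mathbf e$ be the Dirac mass at the identity, and put
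$$q_\delta:=\nu_0*\big(\mathbf e-(\mathbf e-b_\delta)^{*N}\big).$$
Then $|q_\delta|\lesssim\delta^{-3}$. Since $\|1-\pi(b_\delta)\|\lesssim\min(1,\delta|\mu_\pi|)$, we have
$$\|\pi(\nu_0-q_\delta\,dg)\|\lesssim|\mu_\pi|^{1-N}\min(1,\delta|\mu_\pi|)^N\leq\delta^{N-1}.\qedhere$$
\endproof

\begin{lemma}\label{l_bias}
There are a smooth function $f$ on $X$ and $c>0$ with the following property. For every $\delta>0$, there are probability measures $\nu^+,\nu^-$ with smooth densities such that $\eps(\nu^\pm-\nu_0)\lesssim\delta^{N-1}$ and $\nu^+(F_f)-\nu^-(F_f)\geq c$.
\end{lemma}
\proof
If $t\in\T$ is regular, its fixed points in $X$ are the $wK$ with $w\in W/W_K$. So $F_f(xtx^{-1})=f^\sharp(x):=\sum_wf(xwK)$. Since $\alpha\in R_X$, the orbit $S_\alpha K/K$ is a surface. Choose $z\in S_\alpha$ with $zK$ different from all the $wK$. Choose $f\geq0$ with $f(zK)=1$ and $f(wK)=0$ for all $w$. Then $f^\sharp(z)>f^\sharp(1)$.

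Put $x^-:=x$. Put $x^+:=xz$ if $f^\sharp(xz)>f^\sharp(x)$, and $x^+:=x$ otherwise. With $x,t$ distributed as in the definition of $\nu_0$, consider the laws of $x^\pm te^{H_\alpha/j}(x^\pm)^{-1}$. As $z$ commutes with $t$, they both tend weakly to $\nu_0$ when $j\to\infty$. For large $j$ they are supported by compact sets of regular elements. They give to $F_f$ the integrals $I^\pm:=\int f^\sharp(x^\pm)\,dx$, and $I^+>I^-$. Smoothing them slightly, we get measures $\nu_j^\pm\to\nu_0$ with smooth densities such that $\nu_j^\pm(F_f)\to I^\pm$.

If $N=1$, take $\nu^\pm:=\nu_j^\pm$ with $j$ large. If $N\geq2$, the families $(\pi(\nu_j^\pm-\nu_0))_\pi$ belong to the $c_0$-sum of the algebras $\operatorname{End}(\pi)$, by Lemma \ref{l_char}. They are bounded and tend to 0 in each coordinate, hence weakly. By Mazur's lemma, some convex combinations $\nu^\pm$ of the $\nu_j^\pm$, with $j$ large, satisfy $\eps(\nu^\pm-\nu_0)\leq\delta^{N-1}$.
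\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_sharp}.}
Fix a small constant $c_1>0$. By Lemmas \ref{l_char} and \ref{l_bias}, the two measures
$$dg+c_1\delta^3(\nu^\pm-q_\delta\,dg)$$
are probability measures with smooth densities, and their $\eps$ is $O(\delta^{N+2})$. The integrals they give to $F_f$ differ by at least $cc_1\delta^3$. So one of them, say $\varphi\,dg$, satisfies
$$\eps(\varphi\,dg)\lesssim\delta^{N+2}\qquad\text{and}\qquad\Big|\int F_f\,\varphi\,dg-s\int f\,d\lambda\Big|\gtrsim\delta^3.$$

It remains to make this measure finitely supported. Write $\varphi$ as a sum of matrix coefficients $\sum_i\langle\pi_i(\cdot)u_i,v_i\rangle$ with $M:=\sum\|u_i\|\|v_i\|<\infty$. For any $\pi$, the operator $\pi(\varphi\omega_n-\varphi\,dg)$ is a sum of compressions of the operators $(\pi\otimes\pi_i)(\omega_n-dg)$. Its norm is therefore at most $M\eps(\omega_n)$, which tends to 0 uniformly in $\pi$. Moreover, $\omega_n\to dg$ weakly, and $F_f$ is bounded and continuous almost everywhere. So $\omega_n(\varphi)\to1$ and $\omega_n(F_f\varphi)\to\int F_f\,\varphi\,dg$.

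Take $n$ large, normalize $\varphi\omega_n$ and approximate its weights by rational numbers. We obtain a correspondence $T$ with $\eps(T)\lesssim\delta^{N+2}$ whose error term for $f$ is $\gtrsim\delta^3\gtrsim\eps(T)^\kappa$. Letting $\delta$ tend to 0 proves the theorem.
\hfill$\square$

\end{document}
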